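\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation*}{Notation}
\newtheorem*{remark*}{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\mU}{{\mathcal U}}

\begin{document}
\title[Legendre fields and heteroclinic orbits]{Dihedral Legendre Fields and Heteroclinic Orbits of the WDVV Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For two-dimensional generalized Frobenius manifolds, the WDVV equation reduces to a planar dynamical system. Bedell, Feigin, Kaminski, Proserpio and Strachan conjectured that the system attached to the dihedral type $I_2(N)$ in charge one has three heteroclinic orbits, coming from prescribed points of a projective line of Legendre fields. We settle this conjecture. The three orbits exist for every $N$, and we give them in closed form. The predicted points are correct for odd $N$. For even $N$ they are not, and we find the correct ones. We also classify, for every real $N>2$, the complete trajectories in the region of the plane which contains these orbits.
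\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A generalized Frobenius manifold is a quasi-homogeneous solution of the WDVV equation whose unit vector field need not be flat. An early example came from the Ablowitz--Ladik hierarchy \cite{BCR}, and the general theory is due to Liu, Qu and Zhang \cite{LQZ1}. In dimension two, a flat unit makes the WDVV equation vacuous. Without a flat unit it is a genuine nonlinear equation,
\[
F_{vvv}F_{www}=F_{vvw}F_{vww},
\]
and quasi-homogeneity turns it into a dynamical system in the plane.

Solutions can be produced from ordinary Frobenius manifolds by {\it Legendre transformations}. These were introduced by Dubrovin \cite{dubrovin} for flat vector fields, and extended to a larger class of {\it Legendre fields} by Strachan and Stedman \cite{SS} (see also \cite{LQZ2}). Such a transformation keeps the product and the Hessian of the prepotential, and changes the flat co-ordinates. For a Frobenius manifold of dimension two, the Legendre fields which lead to a given charge form a projective line up to scale.

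In \cite{BFKPS}, Bedell, Feigin, Kaminski, Proserpio and Strachan described these Legendre fields by hypergeometric functions. They also began to compare this description with the phase portrait. For the dihedral Frobenius manifold $I_2(N)$ and charge one, they conjectured that there are three heteroclinic orbits, and that these come from the points $[1,1]$, $[1,-1]$ and $[1,0]$ or $[0,1]$ of the projective line (Conjecture \ref{conj} below). They confirmed all three assertions for $N=3$, two of them for $N=4$, and one for $N\ge5$. They pointed out that a phase plane analysis might prove existence, but would not locate the orbits among the Legendre fields.

We answer both questions. For every real $N>2$ we construct a one-parameter family $\Gamma_m$, $m\ge-1$, of heteroclinic orbits and two further orbits $\Lambda_1$, $\Lambda_2$ (Theorem \ref{thm:existence}). The conjectured orbits are $\Gamma_{-1}$, $\Gamma_0$ and $\Lambda_1$. Apart from one equilibrium, this list exhausts the complete trajectories on which $F$, $F_{vv}$ and $F_{ww}$ are positive (Theorem \ref{thm:classification}). For integral $N$, we show that the end points of an orbit are decided by one invariant $\kappa$ of the Legendre field, the $N$-th power of an affine co-ordinate on the projective line (Theorem \ref{thm:main}). As a result, the conjecture is true for odd $N$. For even $N$, the points $[1,1]$ and $[1,-1]$ give the {\it same} solution up to rescaling, and the second orbit has to be taken at $[1,e^{\pi i/N}]$ (Corollary \ref{cor:conj}).

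Our method is to reconstruct the prepotential from its Hessian. Taking entries of the Hessian as independent variables makes the equation linear; this is the classical hodograph transformation \cite{CF}. In charge one the linear system has elementary solutions, and the prepotential becomes a quadratic form in them. This form is positive definite exactly because $N\neq2$, and its positivity keeps the trajectories from escaping to infinity.

Section 2 sets up the planar system, the Legendre fields and the conjecture. Section 3 contains the reconstruction. Section 4 proves the three theorems, and Section 5 works out the cases $N=3$ and $N=4$.

\section{The Planar System and Legendre Fields}

We derive the planar system here from the beginning, in phase variables for which its equilibria are the points named in \cite{BFKPS}. A trajectory is the same thing as a prepotential up to rescaling, so our conclusions do not depend on how the second phase variable or the time is normalized.

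\begin{notation*}
Throughout, $N>2$ is a real number, and
\[
n:=N-1,\qquad K:=2N(N+1)(2N-1).
\]
We assume that $N$ is an integer whenever Legendre fields are involved.
\end{notation*}

\subsection{The planar system}
Let $v,w$ be flat co-ordinates for the metric $2\,dv\,dw$. We consider prepotentials of charge one with Euler field $\frac nN v\partial_v+\frac1N w\partial_w$. Equivalently, $F$ is homogeneous of degree $2N$ for the weights $\deg v=n$, $\deg w=1$. On the quadrant $v,w>0$ we write
\[
F=w^{2N}f(\tau),\qquad \tau=\log(v/w^n),
\]
and a dot denotes $d/d\tau$. Where $f\neq0$, put
\[
x:=\dot f/f=vF_v/F,\qquad y:=\dot x .
\]
We shall also use
\begin{equation}\label{eq:bpq}
\begin{gathered}
b:=\frac{wF_w}{F}=2N-nx,\\
p:=\frac{v^2F_{vv}}{F}=y+x(x-1),\qquad
q:=\frac{w^2F_{ww}}{F}=n^2y+b(b-1).
\end{gathered}
\end{equation}
The WDVV equation says that $dF_{vv}\wedge dF_{ww}=0$. Since $F_{vv}=w^2e^{-2\tau}pf$ and $F_{ww}=w^{2n}qf$, it is equivalent to
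\begin{equation}\label{eq:wdvv}
p\,(\dot q+xq)=nq\,\bigl(\dot p+(x-2)p\bigr).
\end{equation}
Substituting $\dot p=\dot y+(2x-1)y$ and $\dot q=n^2\dot y-n(2b-1)y$, we obtain
\begin{equation}\label{eq:system}
\begin{aligned}
\dot x&=y,\\
n(np-q)\,\dot y&=ny\bigl((2x-1)q+(2b-1)p\bigr)+pq\bigl((n-1)x-2n\bigr).
\end{aligned}
\end{equation}

\begin{definition}
A {\it trajectory} is a real analytic solution of \eqref{eq:system} on an interval, taken up to translation of $\tau$. It is {\it complete} if the interval is $\R$. A complete trajectory {\it runs from $P$ to $P'$} if it tends to $P$ as $\tau\to-\infty$ and to $P'$ as $\tau\to+\infty$.
\end{definition}

Thus a trajectory is a positive analytic solution $F$ of the WDVV equation, up to rescaling of $F$, $v$ and $w$. It is allowed to cross the parabola $np=q$.

The equilibria are the points $P_i=(x_i,0)$ at which $pq((n-1)x-2n)=0$. There are five of them, and none lies on the parabola. The table gives the linearization of \eqref{eq:system} in the variable $X=x-x_i$.
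\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c}
 & x_i & \ddot X & \text{eigenvalues}\\ \hline
P_0 & 0 & 3\dot X-2X & 1,\ 2\\
P_1 & 1 & \frac1n\dot X+\frac Nn X & -1,\ \frac Nn\\
P_2 & \frac{2N-1}{N-1} & -\dot X+\frac{N}{n^2}X & \frac1n,\ -\frac Nn\\
P_3 & \frac{2N}{N-1} & -\frac3n\dot X-\frac2{n^2}X & -\frac1n,\ -\frac2n\\
P_4 & \frac{2N-2}{N-2} & -\frac1{n-1}\dot X+\frac{2}{(n-1)^2}X & \frac1{n-1},\ -\frac2{n-1}
\end{array}
\]
The eigen-direction of an eigenvalue $\lambda$ is the line of slope $\lambda$. The points $P_1,P_2,P_4$ are saddles, so a trajectory which tends to one of them does so along an eigen-direction. The points $P_0$ and $P_3$ are nodes.

\subsection{Legendre fields of $I_2(N)$}\label{subsec:legendre}
The Frobenius manifold $I_2(N)$ has prepotential and Euler field
\[
\tfrac12t_1^2t_2+\frac{t_2^{N+1}}{(N-1)N(N+1)},\qquad
E=t_1\partial_1+\tfrac2Nt_2\partial_2 .
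\]
Its unit is $\partial_1$, and $\partial_2\circ\partial_2=t_2^{n-1}\partial_1$. A vector field $\delta=A\partial_1+B\partial_2$ is a {\it Legendre field} if $X\circ\nabla_Y\delta=Y\circ\nabla_X\delta$ for all $X,Y$. This holds precisely when the forms
\begin{equation}\label{eq:newflat}
dv=A\,dt_1+t_2^{n-1}B\,dt_2,\qquad dw=B\,dt_1+A\,dt_2
\end{equation}
are closed. The Legendre transform \cite{dubrovin,SS} is the function $F(v,w)$ with the same Hessian as the original prepotential:
\begin{equation}\label{eq:hessian}
F_{vv}=t_2,\qquad F_{vw}=t_1,\qquad F_{ww}=t_2^n/n .
\end{equation}
It has charge one when the primitives in \eqref{eq:newflat} can be chosen with $Ev=\frac nNv$ and $Ew=\frac1Nw$.

\begin{proposition}\label{prop:fields}
Write $t_1=(z_1^N+z_2^N)/N$ and $t_2=z_1z_2$. Off the discriminant $N^2t_1^2=4t_2^N$, the flat co-ordinates of the transforms of charge one are
\begin{equation}\label{eq:vw}
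w=\alpha z_1+\beta z_2,\qquad v=(\alpha z_2^n+\beta z_1^n)/n,
\qquad(\alpha,\beta)\in\C^2\setminus\{0\}.
\end{equation}
\end{proposition}
\begin{proof}
A pair $(v,w)$ has the form \eqref{eq:newflat} if and only if
\begin{equation}\label{eq:closed}
dt_2\wedge dv+dt_1\wedge dw=0,\qquad
dt_1\wedge dv+t_2^{n-1}dt_2\wedge dw=0 .
\end{equation}
For the pair \eqref{eq:vw}, we have
\begin{align*}
dt_2\wedge dv&=(\alpha z_2^n-\beta z_1^n)\,dz_1\wedge dz_2=-dt_1\wedge dw,\\
dt_1\wedge dv&=t_2^{n-1}(\alpha z_1-\beta z_2)\,dz_1\wedge dz_2=-t_2^{n-1}dt_2\wedge dw .
\end{align*}
The degrees are as required, and $dv\wedge dw=(\beta^2z_1^{n-1}-\alpha^2z_2^{n-1})\,dz_1\wedge dz_2$ is not identically zero.

Conversely, homogeneity gives $Nt_1A+2t_2^nB=nv$ and $2t_2A+Nt_1B=w$. Off the discriminant, these equations express $A$ and $B$ linearly in $v$ and $w$. By \eqref{eq:newflat}, a solution is then determined by its value at one point. Hence the solution space has dimension at most two.
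\end{proof}

Let $\delta_+$ and $\delta_-$ be the Legendre fields for $(\alpha,\beta)=(1,0)$ and $(0,1)$. We denote by $F_{\alpha,\beta}$ the homogeneous transform along $\alpha\delta_++\beta\delta_-$, and we set
\[
\kappa:=(-\beta/\alpha)^N\in\C\cup\{\infty\}.
\]
A trajectory {\it corresponds} to the point $[\alpha\delta_++\beta\delta_-]$ if its prepotential is locally obtained from a branch of $F_{\alpha,\beta}$ by multiplying $F$, $v$ and $w$ by non-zero complex constants.

\subsection{The conjecture}
Here $[\,\cdot\,,\cdot\,]$ denotes homogeneous co-ordinates on the projective line of Legendre fields of charge one.

\begin{conjecture}[{\cite[Conjecture 6.1]{BFKPS}}]\label{conj}
For every integer $N\ge3$ there are trajectories, leaving and approaching their end points along eigen-directions, which run
\begin{itemize}
\item[(1)] from $P_0$ to $P_4$, corresponding to $[1,1]$;
\item[(2)] from $P_0$ to $P_3$, corresponding to $[1,-1]$;
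\item[(3)] from $P_1$ to $P_2$, corresponding to either of $[1,0]$ and $[0,1]$.
\end{itemize}
\end{conjecture}

Homogeneous co-ordinates depend on a basis of Legendre fields. We do not fix one in advance, and Corollary \ref{cor:conj} deals with every basis.

\section{Reconstruction of the Prepotential}

We first recover a homogeneous prepotential algebraically from its Hessian. We then apply this on the region
\[
\mU:=\{(x,y)\in\R^2\;|\;p>0,\ q>0\}.
\]

\subsection{Euler's formula}
\begin{lemma}\label{lem:euler}
Let $h_{11},h_{12},h_{22}$ be functions of $v,w$, homogeneous of degrees $2$, $N$, $2n$. Assume that $h_{11}dv+h_{12}dw$ and $h_{12}dv+h_{22}dw$ are closed. Then there is a unique function $F$ of degree $2N$ with Hessian $(h_{ij})$. It satisfies
\begin{gather}
F_v=\frac{nv\,h_{11}+w\,h_{12}}{N+1},\qquad
F_w=\frac{nv\,h_{12}+w\,h_{22}}{2N-1},\label{eq:grad}\\
KF=(2N-1)n^2v^2h_{11}+3Nn\,vw\,h_{12}+(N+1)w^2h_{22}.\label{eq:F}
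\end{gather}
\end{lemma}
\begin{proof}
A closed one-form of degree $d\neq0$ has a unique homogeneous primitive, namely $1/d$ times its contraction with $nv\partial_v+w\partial_w$. The two given forms have degrees $N+1$ and $2N-1$, which gives \eqref{eq:grad}. The form $F_vdv+F_wdw$ is closed of degree $2N$, which gives \eqref{eq:F}.
\end{proof}

\begin{lemma}\label{lem:scaling}
Let $N$ be an integer. Up to rescaling of $F$, $v$ and $w$, the function $F_{\alpha,\beta}$ depends only on $\kappa$.
\end{lemma}
\begin{proof}
By \eqref{eq:F}, multiplying $(\alpha,\beta)$ by $\mu\in\C^*$ multiplies $(v,w,F)$ by $(\mu,\mu,\mu^2)$. Let $\lambda^N=1$, and let a prime indicate the quantities for $(\alpha,\lambda\beta)$. Substituting $\lambda z_2$ for $z_2$ in the quantities for $(\alpha,\beta)$ gives
\[
w=w',\qquad v=\lambda^{-1}v',\qquad t_1=t_1',\qquad t_2=\lambda t_2' .
\]
By \eqref{eq:hessian} and \eqref{eq:F}, we get $F=\lambda^{-1}F'$.
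\end{proof}

\subsection{Normal form on $\mU$}
Consider a trajectory in $\mU$. Then $F,F_{vv},F_{ww}$ are positive, and \eqref{eq:wdvv} says that $F_{ww}/F_{vv}^n$ is constant. Since $n>1$, we can rescale $F$ so that this constant is $1/n$. Define $r>0$ and $s,S,c$ by
\begin{equation}\label{eq:normal}
\begin{gathered}
F_{vv}=r^2,\qquad F_{vw}=\tfrac2Nr^Nc,\qquad F_{ww}=r^{2n}/n,\\
w=rs,\qquad v=r^nS/n .
\end{gathered}
\end{equation}
The functions $s,S,c$ have degree zero, so they depend only on $\tau$. We have $s,S>0$ and
\begin{equation}\label{eq:tau}
e^\tau=S/(ns^n).
\end{equation}
In the co-ordinates $(r,\tau)$, the two closedness conditions of Lemma \ref{lem:euler} read
\begin{equation}\label{eq:linear}
\frac{dS}{n}+c\,ds=\frac{s\,dc}{N},\qquad
\frac{c\,dS}{n}+ds=\frac{S\,dc}{N}.
\end{equation}
Equation \eqref{eq:F} becomes $KF=r^{2N}\Phi$, where
\[
\Phi:=(2N-1)S^2+6c\,sS+\frac{N+1}{n}s^2 .
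\]
Together with \eqref{eq:grad}, this gives
\begin{equation}\label{eq:xy}
\begin{aligned}
x&=\frac{2(2N-1)\,S\,(NS+2cs)}{n\,\Phi},&\qquad p&=\frac{KS^2}{n^2\Phi},\\
b&=\frac{2(N+1)\,s\,(2cS+Ns/n)}{\Phi},&\qquad q&=\frac{Ks^2}{n\,\Phi},
\end{aligned}
\end{equation}
and $y=p-x(x-1)$. Multiplying $(s,S)$ by a positive constant only translates $\tau$.

\begin{proposition}\label{prop:reconstruction}
Let $(s,S,c)$ be an analytic curve satisfying \eqref{eq:linear}, with $s,S>0$ and $c\ge-1$. Assume that the function $\tau$ defined by \eqref{eq:tau} has no critical point on the curve. Then $\Phi>0$, and \eqref{eq:xy} defines a trajectory in $\mU$.
\end{proposition}
\begin{proof}
We have $\Phi\ge(2N-1)S^2-6sS+\frac{N+1}ns^2$. This quadratic form is positive definite, because
\[
\frac{(2N-1)(N+1)}{N-1}-9=\frac{2(N-2)^2}{N-1}>0 .
\]
By the assumption on $\tau$, the functions $v,w$ in \eqref{eq:normal} are co-ordinates. By \eqref{eq:linear} and Lemma \ref{lem:euler}, the function $F=r^{2N}\Phi/K>0$ has the Hessian prescribed in \eqref{eq:normal}. As $F_{ww}$ is a function of $F_{vv}$, the WDVV equation holds.
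\end{proof}

\subsection{Solutions of the linear system}
On an interval where $dc\neq0$ and $c^2\neq1$, the equations \eqref{eq:linear} form a regular linear system of rank two for $(s,S)$ as functions of $c$. The addition formulas show that its general solution is
\begin{equation}\label{eq:trig}
c=\cos N\vartheta,\qquad s=a\sin(\psi+\vartheta),\qquad S=a\sin(\psi-n\vartheta)
\end{equation}
when $|c|<1$, and
\begin{equation}\label{eq:hyp}
\begin{gathered}
c=\epsilon\cosh N\vartheta,\qquad \epsilon=\pm1,\\
s=\alpha e^{\vartheta}+\beta e^{-\vartheta},\qquad
S=\epsilon(\alpha e^{-n\vartheta}+\beta e^{n\vartheta})
\end{gathered}
\end{equation}
when $|c|>1$. Here $a\ge0$ and $\psi,\alpha,\beta$ are real constants. When $c\equiv\pm1$, the system says that $S\pm ns$ is constant.

\begin{definition}\label{def:orbits}
Define curves $\Gamma_m$ ($m\ge-1$), $\Lambda_1$ and $\Lambda_2$ by the following table, in which $\chi:=\varphi-n\theta$.
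\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c}
 & (s,S,c) & \text{range}\\ \hline
\Gamma_{\cos\varphi},\ 0<\varphi\le\pi & (\sin\theta,\ \sin\chi,\ \cos(\theta-\chi)) & 0<\theta<\varphi/n\\
\Gamma_1 & (\theta,\ 1-n\theta,\ 1) & 0<\theta<1/n\\
\Gamma_{\cosh\varphi},\ \varphi>0 & (\sinh\theta,\ \sinh\chi,\ \cosh(\theta-\chi)) & 0<\theta<\varphi/n\\
\Lambda_1 & (e^{\theta},\ e^{-n\theta},\ \cosh N\theta) & \theta\in\R\\
\Lambda_2 & (\theta,\ 1+n\theta,\ -1) & \theta>0
\end{array}
\]
We use the same names for their images in the $(x,y)$-plane under \eqref{eq:xy}.
\end{definition}

All of these curves satisfy \eqref{eq:linear}. For $\Gamma_m$ with $m\neq1$, this is \eqref{eq:trig} or \eqref{eq:hyp} with $\theta=\psi+\vartheta$ and $\varphi=N\psi$.

\section{The Proof of the Main Theorems}

\subsection{Existence}
\begin{theorem}\label{thm:existence}
Let $N>2$ be real. The curves of Definition \ref{def:orbits} are pairwise distinct complete trajectories in $\mU$. Each of them leaves and approaches its end points along eigen-directions, and
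\begin{itemize}
\item[(i)] $\Gamma_{-1}$ runs from $P_0$ to $P_4$;
\item[(ii)] for $m>-1$, $\Gamma_m$ runs from $P_0$ to $P_3$, arriving with slope $-2/n$ if $m=0$ and with slope $-1/n$ otherwise;
\item[(iii)] $\Lambda_1$ runs from $P_1$ to $P_2$, and $\Lambda_2$ runs from $P_4$ to $P_3$.
\end{itemize}
\end{theorem}
\begin{proof}
{\bf Monotonicity:}
On each curve we have $s,S>0$ and $c\ge-1$. On $\Gamma_{\cos\varphi}$,
\[
\frac{d\tau}{d\theta}=-n(\cot\chi+\cot\theta)=-\frac{n\sin(\theta+\chi)}{sS}<0,
\]
because $0<\theta+\chi=\varphi-(n-1)\theta<\pi$. On the other four types of curve, $d\tau/d\theta$ equals
\[
-\frac nS-\frac ns,\qquad -n(\coth\chi+\coth\theta),\qquad -2n,\qquad
\frac n{1+n\theta}-\frac n\theta ,
\]
respectively, and is again negative. By Proposition \ref{prop:reconstruction}, each curve is a trajectory in $\mU$.

\smallskip\noindent
{\bf End points:}
The formulas \eqref{eq:xy} depend only on $S/s$ and $c$, and give
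\begin{equation}\label{eq:limits}
(x,y)\longrightarrow
\begin{cases}
P_0&\text{if $S/s\to0$ and $c$ is bounded},\\
P_3&\text{if $s/S\to0$ and $c$ is bounded},\\
P_4&\text{if $S/s\to n$ and $c\to-1$}.
\end{cases}
\end{equation}
For the last line, note that $\Phi/s^2\to(n-1)^2(2n+1)(n+2)/n$. Hence $x\to2n/(n-1)$ and $p\to2n(n+1)/(n-1)^2=x_4(x_4-1)$.

At the right end of the range of $\Gamma_m$, we have $S\to0$ while $s$ has a positive limit. So $\tau\to-\infty$ and the limit is $P_0$. Now let $\theta\to0$. Then $c\to m$. If $m>-1$, then $s\to0$ while $S$ has a positive limit, so $\tau\to+\infty$ and the limit is $P_3$. If $m=-1$, then $S=\sin n\theta$, so $e^\tau\sim\theta^{1-n}\to\infty$ and the limit is $P_4$.

In the same way, $\Lambda_2$ tends to $P_3$ with $\tau\to+\infty$ as $\theta\to0$, and to $P_4$ with $\tau\to-\infty$ as $\theta\to\infty$.

On $\Lambda_1$, the prepotential is
\begin{equation}\label{eq:Lambda1}
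F=\frac{v\,w^{N+1}}{N(N+1)}+\frac{w\,(nv)^{(2N-1)/n}}{N(2N-1)} .
\end{equation}
Thus $f$ is a positive combination of $e^{\tau}$ and $e^{x_2\tau}$. The trajectory is the arc $y=(x-1)(x_2-x)$, $1<x<x_2$, traversed from $P_1$ to $P_2$.

\smallskip\noindent
{\bf Directions:}
Only the nodes need to be examined. By \eqref{eq:bpq}, the slope of the chord to $P_3$ is
\begin{equation}\label{eq:slope}
\frac{y}{x-x_3}=-\frac1n\Bigl(\frac qb+1-b\Bigr).
\end{equation}
If $c$ has a non-zero limit as $s\to0$, then $q/b\to0$ by \eqref{eq:xy}, and the slope tends to $-1/n$. The only other case is $\Gamma_0$. There $c=\sin N\theta$ and $S\to1$, so
\[
b\sim\frac{2(N+1)(2N+N/n)\,\theta^2}{\Phi}=\frac{K\theta^2}{n\Phi}\sim q ,
\]
and the slope tends to $-2/n$.

At $P_0$, we have
\[
\frac yx=1-x+\frac{N(N+1)\,S}{n(NS+2cs)} .
\]
This tends to $1$ unless $c\to0$. The exception occurs only on $\Gamma_{\cos\varphi}$ with $\varphi/n=\pi/2$. In that case $c=\sin(N\chi/n)$ and $s\to1$, so $NS+2cs\sim N(N+1)\chi/n$ and the limit is $2$.

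Finally, on $\Gamma_m$ with $m>-1$, the quantity $b/\sqrt q$ tends to $m$ times a positive constant depending only on $N$, as $\tau\to+\infty$. Hence these trajectories are distinct. The remaining ones are distinguished by their end points.
\end{proof}

\begin{remark*}
By \eqref{eq:xy}, we have $np-q=K(S^2-s^2)/(n\Phi)$. Each of $\Gamma_m$ and $\Lambda_1$ therefore meets the parabola $np=q$ exactly once, where $s=S$ and $c=1$. The meeting point is the same for all of them, and has $x=(2n+1)(n+3)/(n^2+4n+1)$. The system \eqref{eq:system} is singular there. This is why we defined trajectories by analyticity of the prepotential.
\end{remark*}

\subsection{Classification}
\begin{theorem}\label{thm:classification}
Let $N>2$ be real. A complete trajectory contained in $\mU$ is one of $\Gamma_m$ $(m\ge-1)$, $\Lambda_1$, $\Lambda_2$, or the equilibrium $P_4$.
\end{theorem}
\begin{proof}
Let $s,S,c$ be the analytic functions on $\R$ attached to the trajectory by \eqref{eq:normal}.

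\smallskip\noindent
{\bf The case of constant $c$:}
If $c^2\neq1$, then \eqref{eq:linear} forces $s$ and $S$ to be constant, contradicting \eqref{eq:tau}. If $c=1$, then $S+ns$ is a positive constant, and we get $\Gamma_1$. If $c=-1$, then $S-ns$ is a constant $a$. For $a=0$ we get $P_4$, and for $a>0$ we get $\Lambda_2$. For $a<0$, the function $(ns+a)/(ns^n)$ is bounded on $s>-a/n$, so the trajectory cannot be complete.

\smallskip\noindent
{\bf The case of non-constant $c$:}
On some interval the trajectory is given by \eqref{eq:trig} or \eqref{eq:hyp}. Enlarge this interval of $\vartheta$ to the maximal open interval $J$ on which these formulas satisfy $s,S>0$ and $d\tau/d\vartheta\neq0$. By analytic continuation, they describe the trajectory on $\tau(J)$. We claim that $\tau(J)=\R$.

Suppose that $\tau$ has a finite limit at an end $\vartheta_0$ of $J$. Then $s,S,c$ have finite limits there, and those of $s,S$ are positive. The end $\vartheta_0$ is finite: in \eqref{eq:trig} the interval $J$ is bounded, and in \eqref{eq:hyp} the function $c$ is unbounded at infinity. By the maximality of $J$, we have $d\tau/d\vartheta=0$ at $\vartheta_0$. Since $s,S,c$ are analytic in $\tau$, their derivatives in $\vartheta$ also vanish at $\vartheta_0$. After translating $\vartheta_0$ to $0$, this leaves only
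\[
(s,S,c)=(a\cos\vartheta,\ a\cos n\vartheta,\ \cos N\vartheta)
\quad\text{or}\quad
(a\cosh\vartheta,\ a\cosh n\vartheta,\ \cosh N\vartheta).
\]
These are the two halves $u>0$ and $u<0$ of one analytic curve with parameter $u=\pm\vartheta^2$, and $d\tau/du=-n(n-1)/2\neq0$ at $u=0$. So the trajectory follows the hyperbolic half in either case. On that half, $\tau$ increases to a finite limit while $c\to\infty$. This is impossible, because $c$ is continuous in $\tau$ on $\R$. The claim follows.

Suppose now that the trajectory is given by \eqref{eq:trig}. Rescale so that $a=1$, and put $\theta=\psi+\vartheta$, $\chi=\psi-n\vartheta$. At the end of $J$ where $\tau\to+\infty$, we have $s=0$. The triple $(s,S,c)$ is unchanged by $(\theta,\chi)\mapsto(\pi-\theta,\pi-\chi)$ and by shifting $\theta$ or $\chi$ by $2\pi$. So we may assume that this end is $\theta=0$, that $\theta>0$ on $J$, and that $\varphi=\chi+n\theta$ lies in $(0,2\pi]$. Since $S>0$ for small $\theta>0$, we have $\varphi\le\pi$. The trajectory is $\Gamma_{\cos\varphi}$.

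Suppose finally that it is given by \eqref{eq:hyp}. If $\alpha\beta=0$, the positivity of $s$ and $S$ gives $\Lambda_1$. If $\alpha\beta\neq0$, then $S/s^n$ has a finite non-zero limit at any infinite end of $J$. Hence $J$ is bounded, $s$ vanishes at one end, and $S$ vanishes at the other. After rescaling and an affine change of parameter, we have $J=(0,\theta_1)$ and
\[
s=\sinh\theta,\qquad S=\epsilon\sinh\chi,\qquad c=\epsilon\cosh(\theta-\chi),
\]
where $\chi=\varphi-n\theta$ and $\varphi=n\theta_1$. As $S>0$ on $J$, we get $\epsilon=1$. The trajectory is $\Gamma_{\cosh\varphi}$.
\end{proof}

\subsection{Location among the Legendre fields}
From now on, $N\ge3$ is an integer. Put $\psi=\varphi/N$ and
\begin{equation}\label{eq:subst}
z_1=re^{i(\theta-\psi)},\qquad z_2=re^{-i(\theta-\psi)},\qquad
\alpha=\frac{e^{i\psi}}{2i},\qquad\beta=-\frac{e^{-i\psi}}{2i}.
\end{equation}
Then \eqref{eq:hessian} and \eqref{eq:vw} turn into \eqref{eq:normal} for the curve $\Gamma_{\cos\varphi}$. Therefore $\Gamma_{\cos\varphi}$ corresponds to a point with $\kappa=e^{-2i\varphi}$. In the same way, $\Gamma_{\cosh\varphi}$ corresponds to a point with $\kappa=e^{-2\varphi}$, and $\Lambda_1$ corresponds to $[\delta_+]$. Exchanging $z_1$ and $z_2$ exchanges $\alpha$ and $\beta$, and inverts $\kappa$.

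\begin{theorem}[Main theorem]\label{thm:main}
Let $N\ge3$ be an integer. A complete trajectory which corresponds to $[\alpha\delta_++\beta\delta_-]$ runs
\begin{itemize}
\item[(i)] from $P_1$ to $P_2$ if $\kappa\in\{0,\infty\}$;
\item[(ii)] from $P_0$ to $P_4$ if $\kappa=1$;
\item[(iii)] from $P_0$ to $P_3$ in all other cases, arriving with slope $-2/n$ if $\kappa=-1$ and with slope $-1/n$ otherwise.
\end{itemize}
The trajectories $\Lambda_1$, $\Gamma_{-1}$ and $\Gamma_0$ correspond exactly to the points with $\kappa\in\{0,\infty\}$, $\kappa=1$ and $\kappa=-1$, respectively.
\end{theorem}
\begin{proof}
By \eqref{eq:hessian}, \eqref{eq:grad} and \eqref{eq:F}, the function $F=F_{\alpha,\beta}$ and its first and second derivatives in $v,w$ are polynomials in $z_1,z_2$. Thus $\xi:=v/w^n$, $x$ and $y$ are rational functions of $\zeta=[z_1:z_2]$. They define a morphism $\Proj^1\to(\Proj^1)^3$, whose image is a closed algebraic curve.

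For a corresponding trajectory, there is $\lambda\in\C^*$ such that $(\lambda e^\tau,x(\tau),y(\tau))$ lies on this curve for $\tau$ in some interval. By analyticity it lies on the curve for all $\tau$, so it is the image of some point $\zeta_\tau$. As $\tau\to-\infty$, the points $\zeta_\tau$ accumulate only at zeros of $\xi$. As $\tau\to+\infty$, they accumulate only at poles of $\xi$, and the only possible pole is the zero $\zeta_\infty=[-\beta:\alpha]$ of $w$. It remains to evaluate $x$ and $y$ at these points.

If $\alpha\beta=0$, we may assume that $(\alpha,\beta)=(1,0)$. Then $F$ is given by \eqref{eq:Lambda1}, and $\xi=(z_2/z_1)^n/n$. The values of $(x,y)$ at the zero and at the pole of $\xi$ are $P_1$ and $P_2$. This proves (i).

Let $\alpha\beta\neq0$. Then $t_2\neq0$ at every zero of $v$ or $w$ on $\Proj^1$. The zeros of $v$ are simple and $n\ge2$, so a common zero of $v$ and $w$ is a pole of $\xi$. At a zero of $\xi$ we therefore have $v=0$ and $w\neq0$. There $F\neq0$ by \eqref{eq:F}, so $x=p=0$ and $(x,y)=P_0$.

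At $(z_1,z_2)=(-\beta,\alpha)$ we have
\[
nv=\alpha^N(1-\kappa),\qquad Nt_1=\alpha^N(1+\kappa).
\]
Suppose that $\kappa\neq\pm1$. Then $F\neq0$ and $F_w\neq0$ at this point, by \eqref{eq:F} and \eqref{eq:grad}. Hence $b$ has a simple zero and $q$ has a double zero at $\zeta_\infty$. So $(x,y)=P_3$, and the slope \eqref{eq:slope} equals $-1/n$.

If $\kappa=1$ or $\kappa=-1$, Lemma \ref{lem:scaling} allows us to take $(\alpha,\beta)$ as in \eqref{eq:subst}, with $\varphi=\pi$ or $\varphi=\pi/2$. The point $\zeta_\infty$ is then $\theta=0$. The values of $x$, $y$ and the slope at $\theta=0$ were found in Theorem \ref{thm:existence} (i) and (ii). This proves (ii) and (iii).

By \eqref{eq:subst} and Lemma \ref{lem:scaling}, the trajectories $\Lambda_1$, $\Gamma_{-1}$, $\Gamma_0$ correspond to all points with the stated values of $\kappa$. By (i)--(iii), they correspond to no others.
\end{proof}

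\begin{corollary}\label{cor:conj}
The three trajectories of Conjecture \ref{conj} exist for every $N\ge3$. In the basis $(\delta_+,-\delta_-)$, assertions {\rm(1)} and {\rm(3)} hold for all $N$. In any basis in which {\rm(1)} and {\rm(3)} hold, assertion {\rm(2)} holds if and only if $N$ is odd. For every $N$, assertion {\rm(2)} is true with $[1,-1]$ replaced by $[1,e^{\pi i/N}]$.
\end{corollary}
\begin{proof}
Existence is Theorem \ref{thm:existence}. By Theorem \ref{thm:main}, assertion (3) holds precisely when the basis is $(\lambda_+\delta_+,\lambda_-\delta_-)$ up to order. Assertion (1) then holds precisely when $(-\lambda_-/\lambda_+)^N=1$. In such a basis, the point $[1,\mu]$ has $\kappa=\mu^{\pm N}$.

If $N$ is odd, the point $[1,-1]$ has $\kappa=-1$, and $\Gamma_0$ corresponds to it. If $N$ is even, it has $\kappa=1$. Every complete trajectory corresponding to it then ends at $P_4$, and none ends at $P_3$. The point $[1,e^{\pi i/N}]$ always has $\kappa=-1$.
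\end{proof}

\begin{remark*}
The heteroclinic orbits $\Gamma_1$ and $\Lambda_2$ do not correspond to any Legendre field. Indeed, $c$ is constant on them, so $F_{vw}$ is a function of $F_{vv}$. For a Legendre transform, these two functions are the co-ordinates $t_1$ and $t_2$.
\end{remark*}

\section{Example}

For $N=3$ the conjecture was verified in \cite{BFKPS}, and we include this case as a check. Eliminating $r$ and $\theta$ from \eqref{eq:normal}, we find
\begin{align*}
\Gamma_{-1}:&\quad F=\frac{w^6}{60}+\frac{v^2w^2}{2}+\frac{v^4}{12w^2},\\
\Gamma_0:&\quad F=\frac{w^6}{15}+\frac{vw^4}{3}+v^2w^2+\frac{v^3}{3}.
\end{align*}
All coefficients are positive, so $x=vF_v/F$ increases from the lowest exponent of $v$ to the highest. It goes from $0$ to $x_4=4$ on $\Gamma_{-1}$, and from $0$ to $x_3=3$ on $\Gamma_0$.

For $N=4$, the orbit $\Gamma_{-1}$ has the prepotential
\begin{equation}\label{eq:N4}
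F=\frac{8w^8}{567}+\frac{4vw^5}{45}+\frac{2v^2w^2}{3}+\frac{v^3}{6w},
\end{equation}
and $x$ goes from $0$ to $x_4=3$. In the basis $(\delta_+,-\delta_-)$, the point $[1,-1]$ is $(\alpha,\beta)=(1,1)$. There $t_2=w^2/3-v/w$, and
\[
F_{1,1}=\frac{w^8}{4536}-\frac{vw^5}{180}+\frac{v^2w^2}{6}-\frac{v^3}{6w}.
\]
The function $64F_{1,1}(-v/4,w)$ equals \eqref{eq:N4}. Thus $[1,-1]$ gives $\Gamma_{-1}$ again, and $x$ tends to $3$ instead of the predicted value $x_3=8/3$.

The orbit which does reach $P_3$ along the direction of slope $-2/3$ is $\Gamma_0$, at the point $[1,e^{\pi i/4}]$. Put $u=r\cos\theta$. Then $u$ is the root of the cubic equation
\[
u^3-3uw^2=3v
\]
with $u>\sqrt3\,w$, and the prepotential is
\[
F=\frac{u^8}{40}-\frac{u^6w^2}{30}-\frac{u^4w^4}{4}+\frac{u^2w^6}{2}+\frac{w^8}{168}.
\]
Differentiation gives $F_v=u^5/5-uw^4$ and $F_{vv}=u^2+w^2$, in agreement with \eqref{eq:normal}. As $w/u\to0$, we have $vF_v/F\to(1/15)/(1/40)=8/3$.

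\end{document}
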